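\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\val}{val}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FFp}{\overline{\mathbb{F}}_p}
\newcommand{\Vbar}{\overline{V}_{k,a}}
\newcommand{\Tbar}{\overline{\Theta}_{k,a}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}

\title[Reductions of small non-integer slope]{A short proof of irreducibility for crystalline reductions of small non-integer slope}
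\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of Breuil, Buzzard, and Emerton predicts that a two-dimensional crystalline representation of $G_{\QQ_p}$ with even weight and non-integer slope is irreducible modulo $p$. Arsovski proved irreducibility when the slope lies strictly between integers $\nu-1$ and $\nu$ and the weight is not congruent to any of $3,\ldots,2\nu+1$ modulo $p-1$. We give a short proof of this theorem, by counting in two ways the multiplicity of a Serre weight in a finite $\ZZ_p[\GL_2(\ZZ_p)]$-module.
\end{abstract}

\maketitle

\section{Introduction}\label{secInt}

Fix an odd prime $p$, an integer $k\geq2$, and an element $a\in\overline{\ZZ}_p$ with $v_p(a)>0$, where $v_p(p)=1$. These data determine a two-dimensional crystalline representation $V_{k,a}$ of $G_{\QQ_p}$, said to have weight $k$ and slope $v_p(a)$. Its definition is recalled in section~\ref{secCrys}. We are concerned with its semi-simplified reduction $\Vbar$.

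\textbf{The conjecture.}
Computations of slopes of modular forms suggested the following local statement, which is due to Breuil, Buzzard, and Emerton (conjecture~4.1.1 in~\cite{BG16}).

\begin{conjecture}\label{conj}
For even $k$, the representation $\Vbar$ can be reducible only if $v_p(a)\in\ZZ$.
\end{conjecture}

\textbf{Known results.}
By work of Breuil~\cite{Bre03a,Bre03b} and Berger~\cite{Ber10}, one can read off $\Vbar$ from the reduction of a lattice $\Theta_{k,a}$ in a representation of $\GL_2(\QQ_p)$. Buzzard and Gee~\cite{BG09,BG13} used this for slopes in $(0,1)$, and Bhattacharya and Ghate~\cite{BG15} for slopes in $(1,2)$. Arsovski~\cite{Ars21} reached slopes up to $\frac{p-1}2$ under a congruence condition on $k$, and he treats the remaining even weights in the preprint~\cite{ArsIII}. Recently Bhattacharya, Ghate, and Vangala~\cite{BGV26} determined $\Vbar$ in many cases of non-integer slope less than $p-1$. These articles all construct explicit elements in the image of $T-a$, where $T$ is a Hecke operator. For general slopes this takes long computations with binomial sums and matrices built from them.

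By a different route, Liu, Truong, Xiao, and Zhao~\cite{LTXZ} deduced conjecture~\ref{conj}, for $p\geq11$ and very generic reductions, from their proof of the local ghost conjecture. Non-generic cases of the ghost conjecture are studied by Wang in~\cite{Wan26}.

\textbf{The main theorem in this article.}
Let $s\in\{1,\ldots,p-1\}$ be congruent to $k-2$ modulo $p-1$.

\begin{theorem}\label{main}
If $v_p(a)\notin\ZZ$ and $v_p(a)<\frac s2$, then
\[\Vbar\cong\ind(\omega_2^{s-2\alpha+1})\otimes\omega^{\alpha}\]
for some integer $\alpha$ with $0\leq\alpha<v_p(a)$. In particular, $\Vbar$ is irreducible whenever $v_p(a)\notin\ZZ$ and
\[k\not\equiv3,4,\ldots,2\nu+1\bmod p-1,\qquad\text{where }\nu=\lceil v_p(a)\rceil,\]
and so conjecture~\ref{conj} holds for $k\not\equiv4,\ldots,2\nu\bmod p-1$.
\end{theorem}

The second assertion is the main theorem of~\cite{Ars21}. It follows from the first, because the displayed condition on $k$ says that $s\geq2\nu$. The first assertion also allows $s=2\nu-1$ with $v_p(a)<\nu-\frac12$, a case covered for large $k$ by theorems~1.1 and~1.2 in~\cite{BGV26}. What is new here is the proof. It uses the same local Langlands input as~\cite{Ars21}, but no binomial identities, no local constancy in the weight, and no case distinction on $k$ modulo $p$.

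The idea is that $T$ is defined over $\ZZ_p$ although $a$ is not. The relation $T=a$ therefore places $a$ times each standard generator of $\Theta_{k,a}$ in a small $\ZZ_p[\GL_2(\ZZ_p)]$-module $L$. If $\Vbar$ were reducible, one Serre weight would occur in $L$ at two valuations that differ by a non-integer. We show that $L$ has too few copies of that weight for this to happen.

Several ingredients are familiar. The divisibility in equation~\eqref{eqU} below underlies section~4 of~\cite{BG09}. Combining it with the fact that a Serre weight is carried by monomials in at most two classes of degrees modulo $p-1$ was suggested by the estimates for $U_p$ in the power basis of~\cite{LTXZ}. Lemma~\ref{lemSS} is a variant of the standard description of supersingular representations by their pro-$p$ Iwahori invariants (compare~\cite{Bre03a} and~\cite{Pas04}).

\section{Crystalline representations}\label{secCrys}

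Let $E$ be a finite extension of $\QQ_p$ containing $a$, with ring of integers $\OO$. Let $D_{k,a}=Ef_1\oplus Ef_2$ be the filtered $\varphi$-module with
\[\varphi(f_1)=p^{k-1}f_2,\qquad\varphi(f_2)=-f_1+af_2,\]
whose filtration has jumps at $0$ and $k-1$ and satisfies $\mathrm{Fil}^{k-1}=Ef_1$. Following~\cite{Bre03b}, $V_{k,a}$ is the crystalline representation with $D_{\mathrm{cris}}(V_{k,a}^*)=D_{k,a}$. One obtains $\Vbar$ by tensoring a stable $\OO$-lattice with $\FFp$ and semi-simplifying.

Write $\omega$ and $\omega_2$ for the fundamental characters of levels one and two, and $\mu_\lambda$ for the unramified character with value $\lambda$ at a geometric Frobenius. Characters of $G_{\QQ_p}$ are viewed as characters of $\QQ_p^\times$ by class field theory, so that $\mu_\lambda(p)=\lambda$ and $\omega(p)=1$. For $0\leq t\leq p-1$, the irreducible representation with determinant $\omega^{t+1}$ and inertial characters $\omega_2^{t+1},\omega_2^{p(t+1)}$ is denoted $\ind(\omega_2^{t+1})$. It satisfies
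\begin{equation}\label{eqInt}
\ind(\omega_2^{t+1})\cong\ind(\omega_2^{p-t})\otimes\omega^t.
\end{equation}

Fontaine--Laffaille theory gives $\overline V_{2,a}\cong\ind(\omega_2)\cong\ind(\omega_2^p)$ (see theorem~3.2.1 in~\cite{Ber10}), which is theorem~\ref{main} for $k=2$. From now on we assume that
\[r=k-2>0,\qquad v=v_p(a)\notin\ZZ,\qquad 2v<s.\]
Then $2v<s\leq k-2$. This rules out the values $a^2=4p^{k-1}$ and $a=\pm(1+p^{-1})p^{k/2}$, which are customarily excluded from the correspondence in the next section.

\section{The \texorpdfstring{$p$}{p}-adic and modulo \texorpdfstring{$p$}{p} local Langlands correspondences}\label{secLoc}

Let $G=\GL_2(\QQ_p)$, with center $Z$, and let $K=\GL_2(\ZZ_p)$. Let $I\subset K$ be the group of matrices that are upper triangular modulo $p$, and put
\[\eta=\mat01p0.\]
Then $\eta^2=p\in Z$, and conjugation by $\eta$ preserves $I$ and swaps the diagonal entries.

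For a $\ZZ_p$-algebra $R$, let $\Sym^t(R^2)$ be the module of homogeneous polynomials of degree $t$ in $R[x,y]$. A matrix $g=\mat{g_1}{g_2}{g_3}{g_4}$ with entries in $\ZZ_p$ acts on it by
\[(gP)(x,y)=P(g_1x+g_3y,\,g_2x+g_4y).\]
We extend the resulting action of $K$ to $KZ$ by making $p\in Z$ act trivially. For an $R[KZ]$-module $W$, let $\ind^GW=R[G]\otimes_{R[KZ]}W$, and write $g\bullet w$ for $g\otimes w$. Define
\[\phi:\Sym^t(R^2)\to\ind^G\Sym^t(R^2),\qquad\phi(P)=\eta\bullet(\eta P)=\eta\bullet P(py,x).\]
This map is $I$-equivariant. Indeed, if $g\in I$ then $g'=\eta^{-1}g\eta\in I$ satisfies $g'\eta=\eta g$, so $g\phi(P)=\eta\bullet(g'\eta P)=\phi(gP)$. The Hecke operator $T$ is the $G$-endomorphism of $\ind^G\Sym^t(R^2)$ given by
\begin{equation}\label{eqT}
T(1\bullet P)=\sum_{h\in K/I}h\,\phi(h^{-1}P).
\end{equation}
Taking as representatives the identity and the matrices $\mat{[\xi]}110$ for $\xi\in\FF_p$ turns this into the formula of section~2.1 of~\cite{Bre03b}:
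\[T(1\bullet P)=\mat100p\bullet P(px,y)+\sum_{\xi\in\FF_p}\mat p{[\xi]}01\bullet P(x,-[\xi]x+py).\]

Let $\Theta_{k,a}$ be the image of $\ind^G\Sym^r(\OO^2)$ in $\ind^G\Sym^r(E^2)/(T-a)$, and let $\Tbar=\Theta_{k,a}\otimes_\OO\FFp$. For $0\leq t\leq p-1$, $\lambda\in\FFp$, and a smooth character $\psi:\QQ_p^\times\to\FFp^\times$, put
\[\pi(t,\lambda,\psi)=\big(\ind^G\Sym^t(\FFp^2)/(T-\lambda)\big)\otimes(\psi\circ\det).\]
The next result is theorem~A of~\cite{Ber10} applied to $V_{k,a}$. It builds on~\cite{BB10}.

\begin{theorem}[Berger]\label{berger}
The representation $\Tbar$ has finite length. For $t,\psi$ as above and $\lambda\neq0$, we have $\Vbar\cong\ind(\omega_2^{t+1})\otimes\psi$ if and only if $\Tbar\cong\pi(t,0,\psi)$, and we have $\Vbar\cong(\mu_\lambda\omega^{t+1}\oplus\mu_{\lambda^{-1}})\otimes\psi$ if and only if
\[\Tbar^{\,\mathrm{ss}}\cong\big(\pi(t,\lambda,\psi)\oplus\pi(t',\lambda^{-1},\omega^{t+1}\psi)\big)^{\mathrm{ss}},\]
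where $t'\in\{0,\ldots,p-2\}$ is congruent to $p-3-t$ modulo $p-1$.
\end{theorem}

Every semi-simple two-dimensional representation of $G_{\QQ_p}$ over $\FFp$ has one of these two forms. Moreover, $\pi(t,0,\psi)$ is irreducible~\cite{Bre03a}, and it is not a subquotient of any $\pi(t',\lambda,\psi')$ with $\lambda\neq0$~\cite{BL94}. We need only the following two consequences.
\begin{enumerate}
\item[(B1)] $\Tbar\neq0$.
\item[(B2)] If there is a non-zero $G$-map $\pi(t,0,\psi)\to\Tbar$, then $\Vbar\cong\ind(\omega_2^{t+1})\otimes\psi$.
\end{enumerate}

\section{Notation}\label{secNot}

By a \emph{factor} of a $\ZZ_p[K]$-module of finite length we mean a Jordan--H\"older factor. The Serre weights are the modules
\[\sigma_t(n)=\Sym^t(\FF_p^2)\otimes{\det}^n\qquad(0\leq t\leq p-1,\ \ n\in\ZZ/(p-1)\ZZ).\]
They are irreducible and pairwise non-isomorphic, and the vectors in $\sigma_t(n)$ fixed by $\mat1101$ are the multiples of $x^t$. For $j\in\ZZ$ define a character $\chi_j:I\to\FF_p^\times$ and its induction by
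\[\chi_j\mat{g_1}{g_2}{g_3}{g_4}=g_1^jg_4^{r-j}\bmod p,\qquad N_j=\FF_p[K]\otimes_{\FF_p[I]}\chi_j.\]
Thus any $\FF_p[K]$-module generated by a vector on which $I$ acts through $\chi_j$ is a quotient of $N_j$. The module $N_j$ is a principal series of $\GL_2(\FF_p)$. It is classical (see lemma~3.2 in~\cite{AS86}) that it has length two, with factors
\begin{equation}\label{eqN}
\sigma_t(j)\quad\text{and}\quad\sigma_{p-1-t}(r-j),
\end{equation}
where $t\in\{1,\ldots,p-1\}$ is congruent to $r-2j$ modulo $p-1$. Comparing dimensions and twists in~\eqref{eqN} gives the following.
\begin{enumerate}
\item[(N1)] The two factors of $N_j$ are distinct, and they are also the factors of $N_{r-j}$.
\item[(N2)] If $N_i$ and $N_j$ share a factor, then $i\equiv j$ or $i\equiv r-j$ modulo $p-1$.
\end{enumerate}

For $f\in\Theta_{k,a}$ let
\[\val(f)=\sup\{v_p(c)\mid c\in\OO,\ f\in c\,\Theta_{k,a}\}.\]
The supremum is attained when it is finite, as $v_p$ is discrete on $E$. The function $\val$ is $G$-invariant and satisfies $\val(f+f')\geq\min\{\val(f),\val(f')\}$. Since $\Theta_{k,a}$ is torsion-free, $\val(cf)=v_p(c)+\val(f)$ for $c\in\OO$. Finally, $\val(f)=0$ exactly when the image of $f$ in $\Tbar$ is non-zero.

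\section{Computing \texorpdfstring{$\Tbar$}{Theta}}\label{secComp}

This section contains two lemmas. The first says that a single $I$-eigenvector in $\Tbar$ can determine $\Vbar$, and the second supplies the eigenvector that we use.

\begin{lemma}\label{lemSS}
Let $u\in\Tbar$ be a non-zero vector on which $I$ acts through $\chi_j$. Suppose that $X=\FF_p[K]u$ and $Y=\FF_p[K]\eta u$ have no factor in common. Then $X$ is isomorphic to a factor $\sigma_t(n)$ of $N_j$, and $\Vbar\cong\ind(\omega_2^{t+1})\otimes\omega^n$.
\end{lemma}

\begin{proof}
The group $I$ acts on $\eta u$ through $\chi_{r-j}$, so $X$ and $Y$ are non-zero quotients of $N_j$ and $N_{r-j}$. If $X$ had length two, it would share a factor with $Y$ by (N1). Hence $X$ is a factor $\sigma_t(n)$ of $N_j$.

Regard $X$ and $Y$ as subspaces of $\pi=\Tbar\otimes(\omega^{-n}\circ\det)$, where they still have no common factor. There is now a $K$-isomorphism $\iota:\sigma_t(0)\to X$. Since $\mat1101$ fixes $u$, we may scale it so that $\iota(x^t)=u$. It induces a non-zero $G$-map
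\[\Phi:\ind^G\sigma_t(0)\to\pi,\qquad\Phi(g\bullet P)=g\,\iota(P).\]
For $P\in\sigma_t(0)$ we have $P(py,x)=P(0,1)x^t$, so $\Phi(\phi(P))\in\FF_p\,\eta u$. By equation~\eqref{eqT}, the $K$-equivariant map $P\mapsto\Phi(T(1\bullet P))$ therefore takes values in $Y$. It must vanish, because $\sigma_t(0)\cong X$ is not a factor of $Y$. Thus $\Phi\circ T=0$. Extending scalars and untwisting, we get a non-zero map $\pi(t,0,\omega^n)\to\Tbar$, and (B2) applies.
\end{proof}

For $0\leq j\leq r$, let $e_j$ and $u_j$ be the images in $\Theta_{k,a}$ of $1\bullet x^{r-j}y^j$ and $\phi(x^jy^{r-j})$, respectively. By the definition of $\phi$,
\begin{equation}\label{eqU}
u_j=p^j\eta e_j,\qquad\text{and hence}\qquad\val(u_j)\geq j.
\end{equation}
Define
\[L=\sum_{j=0}^r\ZZ_p[K]u_j\subset\Theta_{k,a},\qquad\kappa=\min_j\val(u_j),\qquad\alpha=\max\{j\mid\val(u_j)=\kappa\}.\]
It is essential that $L$ is spanned over $\ZZ_p$ and not over $\OO$. Note that $\val\geq\kappa$ on $L$.

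\begin{lemma}\label{lemL}
The following statements hold.
\begin{enumerate}
\item[(i)] $ae_j\in L$ for all $j$.
\item[(ii)] $\alpha\leq\kappa\leq v$.
\item[(iii)] $gu_j\equiv\chi_j(g)u_j$ modulo $pL+\sum_{i>j}\ZZ_pu_i$, for all $j$ and all $g\in I$.
\item[(iv)] We can write $u_\alpha=c\,\tilde u$ with $c\in\OO$, $v_p(c)=\kappa$, and $\tilde u\in\Theta_{k,a}$. The image $u$ of $\tilde u$ in $\Tbar$ is non-zero, and $I$ acts on it through $\chi_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The element $ae_j$ is the image of $T(1\bullet x^{r-j}y^j)$. It lies in $L$ by equation~\eqref{eqT}, since each polynomial $h^{-1}(x^{r-j}y^j)$ has coefficients in $\ZZ_p$.

(ii) The $e_j$ generate $\Theta_{k,a}$ over $\OO[G]$, so by (B1) some $e_j$ has $\val(e_j)=0$. For this $j$, part~(i) gives $\kappa\leq\val(ae_j)=v$. Equation~\eqref{eqU} gives $\alpha\leq\val(u_\alpha)=\kappa$.

(iii) Modulo $p$, the polynomial $g(x^jy^{r-j})$ equals $(g_1x)^j(g_2x+g_4y)^{r-j}$. This is $\chi_j(g)x^jy^{r-j}$ plus terms of higher degree in $x$. Now apply the $I$-equivariant map $\phi$.

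(iv) As $\val(u_\alpha)=\kappa$ is finite, $c$ and $\tilde u$ exist and $\val(\tilde u)=0$. By the maximality of $\alpha$, we have $\val>\kappa$ on $pL+\sum_{i>\alpha}\ZZ_pu_i$. Dividing the congruence in~(iii) for $j=\alpha$ by $c$ therefore gives $gu=\chi_\alpha(g)u$.
\end{proof}

\section{Proof of theorem~\ref{main}}\label{secProof}

Keep $c$, $\tilde u$, and $u$ as in lemma~\ref{lemL}. The theorem reduces to the following statement.

\begin{proposition}\label{prop}
The modules $X=\FF_p[K]u$ and $Y=\FF_p[K]\eta u$ have no factor in common.
\end{proposition}

\begin{proof}[Proof that proposition~\ref{prop} implies theorem~\ref{main}]
By lemma~\ref{lemL}(ii) and our assumptions on $v$, we have $0\leq\alpha<v<\frac s2$. Hence $1\leq s-2\alpha\leq p-1$, and the factors of $N_\alpha$ are $\sigma_{s-2\alpha}(\alpha)$ and $\sigma_{p-1-s+2\alpha}(s-\alpha)$. Lemma~\ref{lemSS} applies to $u$. Whichever of the two factors $X$ is, equation~\eqref{eqInt} shows that the result is $\Vbar\cong\ind(\omega_2^{s-2\alpha+1})\otimes\omega^\alpha$.
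\end{proof}

\section{Proof of proposition~\ref{prop}}\label{secProof2}

Suppose that $\sigma$ is a factor of both $X$ and $Y$. Since $X$ is a quotient of $N_\alpha$, it is also a factor of $N_\alpha$. For a real number $\tau$, let $L_{\geq\tau}$ and $L_{>\tau}$ be the $\ZZ_p[K]$-submodules of $L$ defined by $\val\geq\tau$ and $\val>\tau$. Put
\[\delta=v-\alpha,\qquad m=\lceil\delta\rceil,\qquad Q=L/L_{>\kappa+\delta}.\]
As $\alpha\leq v$ and $v\notin\ZZ$, we have
\begin{equation}\label{eqDelta}
0\leq m-1<\delta<m.
\end{equation}
We prove two incompatible bounds for the multiplicity of $\sigma$ in $Q$.

\medskip
\emph{The module $Q$ has finite length, and $\sigma$ occurs in it at most $m$ times.}
Let $Q_j$ be the submodule of $Q/pQ$ generated by the images of the $u_i$ with $i\geq j$. Then $Q_0=Q/pQ$, and $Q_j/Q_{j+1}$ is a quotient of $N_j$ by lemma~\ref{lemL}(iii). For $i\geq s-\alpha$, equation~\eqref{eqU} and lemma~\ref{lemL}(ii) give
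\begin{equation}\label{eqGap}
\val(u_i)\geq s-\alpha>2v-\alpha\geq\kappa+\delta,
\end{equation}
so $Q_{s-\alpha}=0$.

Suppose that $0\leq j<s-\alpha$ and that $\sigma$ is a factor of $N_j$. By (N2), $p-1$ divides $j-\alpha$ or $s-\alpha-j$. In the first case $j=\alpha$, since both lie in $\{0,\ldots,p-2\}$. In the second case the inequalities $0<s-\alpha-j\leq s\leq p-1$ force $j=\alpha=0$. So only $j=\alpha$ can contribute, and by (N1) the weight $\sigma$ occurs at most once in $Q/pQ$.

Finally, $p^mL\subset L_{\geq\kappa+m}\subset L_{>\kappa+\delta}$ by~\eqref{eqDelta}, so $p^mQ=0$. Each of the modules $p^iQ/p^{i+1}Q$ with $0\leq i<m$ is a quotient of $Q/pQ$, and the bound follows.

\medskip
\emph{The weight $\sigma$ occurs in $Q$ at least $m+1$ times.}
Write $\mathrm{gr}^\tau L=L_{\geq\tau}/L_{>\tau}$. For any non-zero $b\in\OO$, dividing by $b$ and reducing defines an injection of $\ZZ_p[K]$-modules
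\[\mathrm{gr}^{v_p(b)}L\hookrightarrow\Tbar.\]
For $0\leq i<m$, take $b=p^ic$. The element $p^iu_\alpha=b\,\tilde u$ lies in $L$ and maps to $u$, so $\mathrm{gr}^{\kappa+i}L$ contains a copy of $X$. Next take $b=ap^{-\alpha}c$, which has valuation $\kappa+\delta$. Since $\eta^2$ acts trivially, equation~\eqref{eqU} gives
\[ae_\alpha=ap^{-\alpha}\eta u_\alpha=b\,\eta\tilde u.\]
This element lies in $L$ by lemma~\ref{lemL}(i) and maps to $\eta u$, so $\mathrm{gr}^{\kappa+\delta}L$ contains a copy of $Y$. Thus $\sigma$ is a factor of $\mathrm{gr}^\tau L$ for every
\[\tau\in\{\kappa,\ \kappa+1,\ \ldots,\ \kappa+m-1,\ \kappa+\delta\}.\]
By~\eqref{eqDelta} these are $m+1$ distinct numbers, none larger than $\kappa+\delta$. They therefore index $m+1$ distinct graded pieces of the filtration of $Q$ by the images of the $L_{\geq\tau}$, and the bound follows.

\medskip
The two bounds contradict each other, so $X$ and $Y$ have no common factor. \qed

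\section{Final remarks}\label{secFinal}

In the count above, the hypothesis $v\notin\ZZ$ enters through~\eqref{eqDelta} and the hypothesis $2v<s$ through~\eqref{eqGap}. The latter cannot be weakened to $2v\leq s$, because reducible reductions occur for $s=1$ and $v=\frac12$ (see~\cite{BG13}).

The argument never needs the value of $\alpha$, and it does not compute it. That value depends on the $p$-adic position of $k$. Results about it can be found in the last section of~\cite{Ars21} and in~\cite{BGV26}.

\end{document}
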